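\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\Ht}{\operatorname{H}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\het}{\operatorname{ht}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}

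\title[Local zero estimates without division]{Local zero estimates for algebraic power series without division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rond's local zero estimate for finite modules presented by algebraic power series. Differential operators reduce the estimate to the case of a prime ideal, which follows from the analytic independence of a system of parameters. The proof is the same over every field. It yields a bound that is linear in the degree as well as in the height, and we show that this bound is optimal.
\end{abstract}

\subjclass[2020]{Primary: 13J05, Secondary: 11G50, 11J82, 13N10}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of G.~Rond's paper \cite{Ro}. That theorem bounds the order of a vector of algebraic power series in a module with an algebraic presentation.

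Let $\k$ be a field, let $x=(x_1,\dots,x_n)$, and let $\k\langle x\rangle$ be the ring of those series in $\k\lb x\rb$ that are algebraic over $\k(x)$. For $f=(f_1,\dots,f_s)\in\k\langle x\rangle^s$, the \emph{degree} $\Deg(f)$ is $[\k(x,f_1,\dots,f_s):\k(x)]$. The \emph{height} $\Ht(f)$ is the largest degree in $x$ of the minimal polynomials of the $f_j$ (see Definition \ref{def:height}). If $M$ is a quotient of $\k\lb x\rb^s$, then $\ord_M(f)$ is the supremum of the integers $k$ such that the class of $f$ lies in $(x)^kM$. We prove the following.

\begin{theorem}\label{main}
Let $\k$ be any field, let $N$ be a submodule of $\k\lb x\rb^s$ generated by elements of $\k\langle x\rangle^s$, and set $M=\k\lb x\rb^s/N$. There is a constant $C>0$, depending only on $N$, such that
$$\ord_M(f)\leq C\cdot\Deg(f)\cdot\max\{\Ht(f),1\}\qquad\forall f\in\k\langle x\rangle^s\setminus N.$$
\end{theorem}

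In \cite[Theorem 1.1]{Ro} the factor $C\cdot\Deg(f)$ is replaced by a function of $\Deg(f)$, which is asserted to be polynomial when $\k$ has characteristic zero. Here this function is linear, in every characteristic.

\begin{corollary}\label{cor:poly}
In the situation of Theorem \ref{main}, every $p\in\k[x]^s\setminus N$ satisfies $\ord_M(p)\leq C\cdot\max\{\deg(p),1\}$.
\end{corollary}

\begin{proof}
Such a vector has $\Deg(p)=1$ and $\Ht(p)=\deg(p)$.
\end{proof}

\begin{rmk}
The estimate is printed in \cite{Ro} with $\Ht(f)$ in place of $\max\{\Ht(f),1\}$. The two agree unless $\Ht(f)=0$, that is, unless $f\in\k^s$. For a constant vector $f\notin N$ the printed form says that $\ord_M(f)=0$. This is obvious if $s=1$ or if $N\subset(x)\k\lb x\rb^s$, but it is false in general: when $N$ is generated by $(1,-x_1)$, the vector $(1,0)$ has order $1$. So the maximum is a necessary correction in this degenerate case. The induction in \cite[Section 7]{Ro} likewise produces the factor $\Ht(f)+1$.
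\end{rmk}

Estimates of this kind go back to S.~Izumi \cite{Iz1,Iz2,Iz3}. He obtained Corollary \ref{cor:poly} for a prime ideal in characteristic zero, first by resolution of singularities and later by field theory. The only earlier proof of the general case that we know is the one in \cite{Ro}. It is a double induction on $n$ and $s$, which rests on effective versions of Weierstrass division and of ideal membership in $\k\langle x\rangle$. These results, of independent interest, occupy most of that paper.

We use neither of them, and there is no induction on $n$ or $s$. Instead of dividing $f$ we differentiate it, which has the advantage of never leaving the field $\k(x,f)$. The proof has three ingredients.

\begin{itemize}
\item[i)] The ratio $\Ht/\Deg$ is a Weil height, so it is easy to bound for sums, products and derivatives (Lemmas \ref{lem:weil} and \ref{lem:der}). The first lemma is classical, see \cite[Chapter 1]{BG}; a height function is also used for effective division in \cite{As}. The second lemma uses the recursion behind Eisenstein's theorem, for which see \cite{BB}.

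\item[ii)] Modulo a prime ideal, a non-zero algebraic series $g$ divides a non-zero polynomial of degree $O(\Ht(g))$ in a system of parameters, and this bounds its order (Proposition \ref{prop:prime}). This extends Izumi's estimate. It also builds on the observation, made at the end of the introduction of \cite{Ro}, that $g$ divides the constant term of its minimal polynomial.

\item[iii)] Membership in $N$ is detected by finitely many linear differential operators with values modulo prime ideals (Proposition \ref{prop:noeth}). These are the Noetherian operators of Ehrenpreis and Palamodov \cite{Eh,Pa}, studied algebraically in \cite{Br,Ci,CC}. We construct them over $\k\langle x\rangle$ from a Taylor expansion at the generic point, as is done in \cite{CC} for polynomial rings in characteristic zero. Sznajdman \cite{Sz} and Cid-Ruiz and Jeffries \cite{CJ} have used such operators to carry other uniform bounds from reduced to non-reduced rings.
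\end{itemize}

Our contribution is to combine these ideas. All three ingredients are proved below, from the textbook facts listed in Section \ref{sec:not}. Sections \ref{sec:height}, \ref{sec:prime} and \ref{sec:noeth} treat i), ii) and iii) in turn, and Section \ref{sec:proof} deduces Theorem \ref{main}.

\begin{rmk}
The sharpness of the estimate was left open in the introduction of \cite{Ro}. Section \ref{sec:ex} shows that the product $\Deg(f)\cdot\Ht(f)$ is attained for a fixed module with $s=2$.
\end{rmk}

\section{Notations}\label{sec:not}

We write $A:=\k\langle x\rangle$ and $\m:=(x)A$. For a module $E$ over a local ring $(R,\n)$ and $u\in E$, we put $\ord_E(u):=\sup\{k : u\in\n^kE\}$. Note that $\ord_R(u)\leq\ord_R(v)$ whenever $u$ divides $v$ in $R$.

Let $y=(y_1,\dots,y_n)$ be new variables. The \emph{Hasse derivatives} $\partial_\alpha f$ of $f\in\k\lb x\rb$ are defined by
$$f(x+y)=\sum_{\alpha\in\N^n}\partial_\alpha f(x)\,y^\alpha.$$
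They satisfy the Leibniz rule $\partial_\alpha(fg)=\sum_{\beta+\gamma=\alpha}\partial_\beta f\,\partial_\gamma g$. The operator $\partial_\alpha$ lowers the order of a series by at most $|\alpha|$, and it does not raise the degree of a polynomial.

Besides primary decomposition and Krull's intersection theorem, we use three standard facts.

\begin{itemize}
\item[(A)] The ring $A$ is the Henselization of $\k[x]_{(x)}$ (see \cite[\S\S 43--44]{Na}, and \cite[\S 18.6]{EGA} for the properties of Henselizations). Hence $A$ is a regular local ring of dimension $n$, it is flat over $\k[x]$, and its completion is $\k\lb x\rb$. Moreover, let $\p$ be a prime of $A$ with residue field $K$, and let $\q=\p\cap\k[x]$. Then $\q A_\p=\p A_\p$, and $K$ is separable algebraic over the residue field of $\q$.

\item[(B)] Let $B\to S$ be a local morphism of Noetherian local rings, and let $K$ be the residue field of $B$. If $\Tor_1^B(K,S)=0$, then $S$ is faithfully flat over $B$, so $E\to E\otimes_BS$ is injective for every $B$-module $E$ \cite[Theorems 22.3 and 7.5]{Ma}.

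\item[(C)] Let $z=(z_1,\dots,z_d)$ be a system of parameters of a Noetherian local ring $(R,\n)$. A homogeneous polynomial over $R$ that vanishes at $z$ has all its coefficients in $\n$ \cite[Theorem 14.5]{Ma}.
\end{itemize}

Taking $\p=(0)$ in (A) shows that algebraic power series are separable over $\k(x)$. For any $\p$, flatness and the equality $\q A_\p=\p A_\p$ give $\het(\p)=\het(\q)$, whence
\begin{equation}\label{eq:dim}
\dim(A/\p)=n-\het(\q)=\trdeg_\k K.
\end{equation}

\section{Heights of algebraic elements and of their derivatives}\label{sec:height}

\begin{definition}\label{def:height}
Let $u$ be algebraic over $\k(x)$. Its \emph{minimal polynomial} is the irreducible $P\in\k[x,T]$, unique up to a scalar, such that $P(x,u)=0$. We set
$$\Ht(u):=\deg_x(P),\qquad\Deg(u):=\deg_T(P),\qquad\h(u):=\frac{\Ht(u)}{\Deg(u)},$$
where $\deg_x$ is the total degree in $x$.
\end{definition}

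Reversing the coefficients of $P$ shows that $\h(1/u)=\h(u)$ for $u\neq0$.

\begin{lemma}\label{lem:weil}
Let $u_1,\dots,u_m$ be algebraic over $\k(x)$ and let $Q\in\k[x,T_1,\dots,T_m]$ be non-zero. Then
$$\h\bigl(Q(x,u_1,\dots,u_m)\bigr)\leq\deg_x(Q)+\sum_{i=1}^m\deg_{T_i}(Q)\,\h(u_i).$$
\end{lemma}

\begin{proof}
For $0\neq a\in\k[x]$ put $|a|_\infty:=e^{\deg(a)}$. For each irreducible $\pi\in\k[x]$, taken up to a scalar, put $|a|_\pi:=e^{-k\deg(\pi)}$, where $k$ is the multiplicity of $\pi$ in $a$. These non-archimedean absolute values satisfy $\prod_v|a|_v=1$. Extend each of them to an algebraic closure $\Omega$ of $\k(x)$.

Let $\sum_ia_iT^i=a_D\prod_{j=1}^D(T-\omega_j)$ be the minimal polynomial of some $u\in\Omega$. By Gauss's lemma,
$$\max_i|a_i|_v=|a_D|_v\prod_j\max\{1,|\omega_j|_v\}.$$
The left-hand side is $e^{\Ht(u)}$ for $v=\infty$. It is $1$ for the other $v$, since the $a_i$ have no common factor. Multiplying over all $v$ gives $\Ht(u)=\sum_j\sum_v\log^+|\omega_j|_v$, where $\log^+t=\log\max\{1,t\}$.

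Let $L$ be a finite extension of $\k(x)$ containing $u$, and let $\Sigma$ be the set of its $\k(x)$-embeddings into $\Omega$. The conjugates of $u$ occur equally often among the $\omega_j$, and also equally often among the $\sigma(u)$ for $\sigma\in\Sigma$. Therefore
\begin{equation}\label{eq:weil}
\h(u)=\frac1{\#\Sigma}\sum_{\sigma\in\Sigma}\sum_v\log^+|\sigma(u)|_v.
\end{equation}
Now take $L=\k(x,u_1,\dots,u_m)$ and $u=Q(x,u_1,\dots,u_m)$. The ultrametric inequality gives
$$\log^+|\sigma(u)|_v\leq\varepsilon_v\deg_x(Q)+\sum_i\deg_{T_i}(Q)\log^+|\sigma(u_i)|_v,$$
with $\varepsilon_\infty=1$ and $\varepsilon_v=0$ otherwise. We conclude by \eqref{eq:weil}.
\end{proof}

\begin{lemma}\label{lem:der}
For each $\alpha\in\N^n$ there is a constant $c_\alpha$ such that
$$\partial_\alpha f\in\k(x,f)\quad\text{and}\quad\h(\partial_\alpha f)\leq c_\alpha\Ht(f)\qquad\forall f\in A.$$
In particular $\partial_\alpha(A)\subset A$.
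\end{lemma}

\begin{proof}
We can take $c_0=1$. Let $P$ be the minimal polynomial of $f$, and expand
$$P(x+y,f+Z)=\sum_{\beta,k}b_{\beta,k}\,y^\beta Z^k.$$
Each $b_{\beta,k}$ is a polynomial in $x$ and $f$, of degree at most $\Ht(f)$ in $x$ and at most $\Deg(f)$ in $f$. So $\h(b_{\beta,k})\leq2\Ht(f)$ by Lemma \ref{lem:weil}. Also $b_{0,1}=\frac{\partial P}{\partial T}(x,f)\neq0$, because $f$ is separable over $\k(x)$.

The expansion vanishes at $Z=f(x+y)-f(x)=\sum_{\gamma\neq0}\partial_\gamma f\,y^\gamma$. For $\alpha\neq0$, the coefficient of $y^\alpha$ in this identity gives
$$\partial_\alpha f=-U_\alpha/b_{0,1}.$$
Here $U_\alpha$ is a polynomial with integer coefficients in the $b_{\beta,k}$ with $|\beta|+k\leq|\alpha|$ and the $\partial_\gamma f$ with $0<|\gamma|<|\alpha|$. This polynomial depends only on $\alpha$, and not on $f$ or its degree. Both assertions follow by induction on $|\alpha|$, using Lemma \ref{lem:weil} and $\h(1/b_{0,1})=\h(b_{0,1})$.
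\end{proof}

\section{Zero estimate modulo a prime ideal}\label{sec:prime}

\begin{prop}\label{prop:prime}
For every prime ideal $\p$ of $A$ there is a constant $c_\p$ such that
$$\ord_{A/\p}(g)\leq c_\p\Ht(g)\qquad\forall g\in A\setminus\p.$$
\end{prop}

\begin{proof}
Let $R=A/\p$, with maximal ideal $\n$ and fraction field $K$. A bar denotes the class in $R$. We may assume that $R$ is not a field. Fix a system of parameters $z=(z_1,\dots,z_d)$ of $R$ and an integer $r$ such that $\n^r\subset(z)$. We treat in turn polynomials in $z$, polynomials in $x$, and algebraic series.

\medskip
\noindent(1) \emph{If $b\in\k[Z_1,\dots,Z_d]$ is non-zero, then $\ord_R(b(z))\leq r\deg(b)$.}

Let $b_m$ be the non-zero homogeneous part of $b$ of lowest degree $m$. Suppose that $b(z)\in\n^{rm+1}\subset\n\,(z)^m$. Then $b_m(z)\in\n\,(z)^m$, so $b_m(z)=G(z)$ for a form $G$ of degree $m$ with coefficients in $\n$. The form $b_m-G$ vanishes at $z$ and has a unit among its coefficients, which contradicts (C). Hence $\ord_R(b(z))\leq rm\leq r\deg(b)$.

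\medskip
\noindent(2) \emph{There is a constant $c$ such that $\ord_R(\bar a)\leq rc\deg(a)$ for all $a\in\k[x]\setminus\p$.}

By (1) the $z_i$ are algebraically independent over $\k$, so by \eqref{eq:dim} the field $K$ is algebraic over $\k(z)$. Let $\Ht_z$, $\Deg_z$ and $\h_z$ be the invariants of Definition \ref{def:height}, taken over $\k(z)$ instead of $\k(x)$. Lemma \ref{lem:weil} gives
$$\Ht_z(\bar a)=\Deg_z(\bar a)\,\h_z(\bar a)\leq c\deg(a),\qquad\text{where }c:=[\k(z,\bar x):\k(z)]\sum_{i=1}^n\h_z(\bar x_i).$$
Let $b(z)$ be the constant term of the minimal polynomial of $\bar a$ over $\k[z]$. It is non-zero because $\bar a\neq0$, it has degree at most $c\deg(a)$, and it is a multiple of $\bar a$ in $R$. So (2) follows from (1).

\medskip
\noindent(3) \emph{If $g\in A\setminus\p$, then $\bar g$ divides $\bar a$ for some $a\in\k[x]\setminus\p$ with $\deg(a)\leq\Ht(g)$.}

Let $\sum_ia_iT^i$ be the minimal polynomial of $g$. A non-zero polynomial has a non-zero constant among its Hasse derivatives. We can therefore choose $\alpha$, with $|\alpha|$ minimal, such that $\partial_\alpha a_i\notin\p$ for some $i$. Apply $\partial_\alpha$ to the relation $\sum_ia_ig^i=0$. All derivatives of the $g^i$ lie in $A$ by Lemma \ref{lem:der}, so the Leibniz rule and the minimality of $|\alpha|$ give
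$$\sum_i\overline{\partial_\alpha a_i}\;\bar g^{\,i}=0.$$
Let $i$ be the least index such that $a:=\partial_\alpha a_i\notin\p$. Then $\deg(a)\leq\Ht(g)$, and cancelling $\bar g^{\,i}$ in the domain $R$ shows that $\bar a\in\bar gR$.

\medskip
By (2) and (3), the proposition holds with $c_\p=rc$.
\end{proof}

\section{Membership in a primary submodule}\label{sec:noeth}

By an \emph{operator of order $<e$} we mean a map $\delta:A^s\to A$ of the form
\begin{equation}\label{eq:op}
\delta(f)=\sum_{j=1}^s\sum_{|\alpha|<e}\lambda_{j,\alpha}\,\partial_\alpha f_j,\qquad\lambda_{j,\alpha}\in A.
\end{equation}

\begin{prop}\label{prop:noeth}
Let $N'$ be a $\p$-primary submodule of $A^s$. There are an integer $e$ and operators $\delta_1,\dots,\delta_t$ of order $<e$ such that
$$N'=\{f\in A^s : \delta_1(f),\dots,\delta_t(f)\in\p\}.$$
\end{prop}

\begin{proof}
Let $K$ be the fraction field of $A/\p$, let $S=K\lb y\rb$ and let $\q=\p\cap\k[x]$. Consider the ring morphism
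$$\tau:A\longrightarrow S,\qquad\tau(f)=\sum_\alpha\overline{\partial_\alpha f}\;y^\alpha,$$
where a bar denotes the class modulo $\p$. The constant term of $\tau(f)$ is $\bar f$, so $\tau$ extends to a local morphism $A_\p\to S$. Its restriction to $\k[x]$ is flat, being the composite
$$\k[x]\subset K[x]\xrightarrow{\ x\mapsto\bar x+y\ }K[y]\subset S$$
of a base change, an isomorphism and a completion. By (A), the ring $A_\p$ is flat over $\k[x]$ and $K=A_\p/\q A_\p$. Hence
$$\Tor_1^{A_\p}(K,S)=\Tor_1^{\k[x]}(\k[x]/\q,S)=0.$$

Set $E=A^s/N'$. Since $N'$ is $\p$-primary, $E$ embeds in $E_\p$, and $E_\p$ has finite length. By (B), $E_\p$ embeds in
$$F:=E_\p\otimes_{A_\p}S=S^s/S\tau(N').$$
The kernels of the maps $E_\p\to F/(y)^eF$ form a decreasing sequence of submodules of $E_\p$. Their intersection is zero by Krull's theorem. As $E_\p$ has finite length, the kernel is zero for some $e$.

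Let $V$ be the finite-dimensional $K$-vector space $(S/(y)^e)^s$, and let $W\subset V$ be the image of $S\tau(N')$, so that $V/W=F/(y)^eF$. We have shown that $f\in N'$ if and only if the image of $\tau(f)$ in $V$ lies in $W$. The coordinates of this image are the $\overline{\partial_\alpha f_j}$ with $|\alpha|<e$. Choose finitely many $K$-linear equations defining $W$, clear their denominators, and lift their coefficients from $A/\p$ to $A$. This gives the $\delta_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Set $N_0=N\cap A^s$. By hypothesis $N_0$ generates $N$. Since $A/\m^k=\k\lb x\rb/(x)^k$, a vector $f\in A^s$ satisfies $\ord_M(f)\geq k$ if and only if $f\in N_0+\m^kA^s$.

Apply Proposition \ref{prop:noeth} to each component of a primary decomposition of $N_0$. We obtain an integer $e$ and finitely many pairs $(\p,\delta)$, each consisting of a prime ideal and an operator of order $<e$, such that $f\in N_0$ if and only if $\delta(f)\in\p$ for every pair.

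Let $f\in A^s\setminus N$, and choose a pair for which $g:=\delta(f)\notin\p$. For $k\geq e$ we have
$$\delta(N_0+\m^kA^s)\subset\p+\m^{k-e}.$$
Together with Proposition \ref{prop:prime}, this gives
$$\ord_M(f)\leq e+\ord_{A/\p}(g)\leq e+c_\p\Ht(g)=e+c_\p\Deg(g)\,\h(g).$$
Let $\lambda=(\lambda_{j,\alpha})$ be the vector of coefficients of $\delta$, as in \eqref{eq:op}. By Lemma \ref{lem:der} we have $g\in\k(x,\lambda,f)$, so
$$\Deg(g)\leq\Deg(\lambda)\Deg(f).$$
By Lemmas \ref{lem:weil} and \ref{lem:der},
$$\h(g)\leq\sum_{j,\alpha}\bigl(\h(\lambda_{j,\alpha})+c_\alpha\Ht(f)\bigr).$$
The theorem follows, with $C$ the largest of the finitely many numbers
$$e+c_\p\Deg(\lambda)\sum_{j,\alpha}\bigl(\h(\lambda_{j,\alpha})+c_\alpha\bigr)$$
attached to the pairs $(\p,\delta)$. \qed

\section{An example}\label{sec:ex}

We show that Theorem \ref{main} is optimal up to the value of $C$, over any field. Take $n=1$ and $s=2$, and let $N$ be generated by $(1,1)$. Then $\ord_M(f_1,f_2)$ is the order of the series $f_1-f_2$.

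Given integers $D\geq2$ and $H\geq1$, let $u\in x\k\lb x\rb$ be the solution of $u=x^H+u^D$. It has order $H$. The polynomial $x^H+T^D-T$ is irreducible, by Eisenstein's criterion at the prime $T$ of $\k[T]$, so it is the minimal polynomial of $u$. The vector $f=(u,x^H)$ therefore has $\Deg(f)=D$ and $\Ht(f)=H$, while $f_1-f_2=u^D$. Thus
$$\ord_M(f)=DH=\Deg(f)\cdot\Ht(f).$$

\end{document}
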